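# Functional Closure Properties of Finite ℕ-weighted Automata under Arbitrary Promises

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the promise closure properties of finite ℕ-weighted automata for every promise set $S\subseteq\mathbb N^m$: they are exactly the restrictions of the closure properties that hold without a promise. This was previously known for $m=1$ and under a growth condition on $S$. We also correct the known criterion for polynomials on monotone graph varieties, and we obtain complete classifications for ℕ-weighted tree automata and for ℤ-weighted automata.

## 1 Finite ℕ-weighted automata and promises

Counting the accepting paths of a nondeterministic finite automaton defines a function $\Sigma^\star\to\mathbb N$. The class of these functions is denoted by $\#\mathsf{FA}$, and its members are also called ℕ-rational series. A map $\varphi:\mathbb N^m\to\mathbb N$ is a *functional closure property* of $\#\mathsf{FA}$ if $w\mapsto\varphi(f_1(w),\dots,f_m(w))$ lies in $\#\mathsf{FA}$ whenever $f_1,\dots,f_m$ do. Sums, products and $\lfloor x/2\rfloor$ are examples.

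A *promise* is a set $S\subseteq\mathbb N^m$. A *promise closure property* only has to be computed correctly on the words $w$ with $(f_1(w),\dots,f_m(w))\in S$, see Definition 2.1. For example, $x/2$ is a promise closure property on the even numbers, because it extends to the closure property $\lfloor x/2\rfloor$. We prove that every promise closure property, on every set $S$, has such an extension.

### 1.1 Motivation

Closure properties were first studied for $\#\mathsf P$ [HVW95, Bei97]. Ikenmeyer and Pak [IP22] use them to ask whether the difference of the two sides of an inequality has a combinatorial interpretation. The hypotheses of the inequality then become a promise.

Dörfler and Ikenmeyer [DI24] determined the closure properties of $\#\mathsf{FA}$ without a promise. The polynomials computed by ℕ-weighted automata were also characterized by Lopez [Lop25]. For promises, [DI24, Thms. 4.4 and 4.6] prove the extension statement if $m=1$, or if $S$ *admits polynomial cluster sequences*. This condition concerns the intersection of $S$ with each cell in the sense of §2. It asks that every unbounded coordinate polynomially bounds all the others along some sequence on which it tends to infinity. The conclusion of [DI24] asks about other sets $S$ and about stronger models of computation. We know of no later progress on the promise problem.

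The condition fails for $S=\{(n,2^n)\mid n\in\mathbb N\}$. It even fails for some algebraic promises. By Matiyasevich's theorem [Mat93], there is an integer polynomial $P$ such that $y=2^n$ iff $P(n,y,z)=0$ for some tuple $z$ over ℕ. The points over ℕ of the graph of $-P^2$ then violate the condition.

The earlier proof needs an assumption of this kind. It applies $\varphi$ to letter counts to obtain a formula with polynomial and exponential terms, and then to binary encodings to show that the exponential terms grow too fast. Now consider $\varphi(n,2^n)=3^n$. On letter counts an automaton computes $\varphi$ by tripling at each occurrence of the first letter. On binary encodings it triples at each zero after the leading one of the second argument. So $\varphi$ passes both tests, yet it is not a promise closure property (Example 3.4).

We keep the strategy of deleting exponential terms, but we never compare different points of $S$. Instead we encode each argument as $ab+c$, with $a,b,c$ in unary. Each point of $S$ then has many encodings, and the automaton must give the same output on all of them. We show that this forces the exponential terms to vanish exactly, however large the other arguments are.

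### 1.2 Our results

A function $\mathbb N\to\mathbb N$ is *ultimately PORC* (polynomial on residue classes) if, for some $p\ge1$, it eventually agrees with a rational polynomial on each residue class modulo $p$. Our main result removes all assumptions on the promise:

- **Theorem** (see Theorem 3.3). *Let $S\subseteq\mathbb N^m$ be arbitrary. A function $\varphi:S\to\mathbb N$ is a promise closure property of $\#\mathsf{FA}$ if and only if it is the restriction of a finite sum of products of univariate ultimately PORC functions. It suffices to test $\varphi$ on one fixed tuple of functions over $\{0,1\}$.*

This contains [DI24, Thms. 3.23, 4.4 and 4.6]. The alphabet size two is optimal (Proposition 3.5).

For polynomials on monotone graph varieties, the criterion of [DI24, Thm. 4.9] fails as stated (Proposition 4.1). We replace it:

- **Theorem** (see Theorem 4.2). *An ℕ-valued polynomial is a promise closure property on a monotone graph variety if and only if, on every slice that meets $\mathbb N^m$, it equals a polynomial in the non-constant coordinates whose dominating terms are positive.*

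Finally, we treat two stronger models:

- **Theorem** (see Theorems 5.2 and 5.3). *For every promise, ℕ-weighted tree automata have the same promise closure properties as $\#\mathsf{FA}$. For every $S\subseteq\mathbb Z^m$, the promise closure properties $S\to\mathbb Z$ of ℤ-weighted automata are exactly the functions that are polynomial on the residue classes of some modulus.*

## 2 Notation

We write $[m]=\{1,\dots,m\}$. Inequalities between matrices are entrywise. A weighted automaton with $d\ge1$ states consists of a row vector $u$, a $d\times d$ matrix $A_\sigma$ for each $\sigma\in\Sigma$, and a column vector $v$. It computes $w\mapsto uA_{w_1}\cdots A_{w_n}v$. Entries in ℕ give the class $\#\mathsf{FA}$, and entries in ℤ give a class that we call $\mathsf{GapFA}$.

**Definition 2.1** ([DI24, Def. 4.1]). Let $S\subseteq\mathbb N^m$. A function $\varphi:S\to\mathbb N$ is a *promise closure property* of $\#\mathsf{FA}$ if for every tuple $f=(f_1,\dots,f_m)$ of functions in $\#\mathsf{FA}$ over a common alphabet there is $g\in\#\mathsf{FA}$ with $g(w)=\varphi(f(w))$ whenever $f(w)\in S$.

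We use the same definition for other classes of functions.

Let $N\ge0$ and $p\ge1$. The *$(N,p)$-classes* are the singletons $\{0\},\dots,\{N-1\}$ and the progressions $N+e+p\mathbb N$ for $0\le e<p$. An *$(N,p)$-cell* is a product of $m$ such classes. Its *unbounded coordinates* are those whose class is infinite.

**Lemma 2.2** ([DI24, §3.1]). *The class $\#\mathsf{FA}$ contains the constants and is closed under pointwise sums and products. If $f\in\#\mathsf{FA}$, $c\ge1$, and $U$ is a union of $(N,p)$-classes, then $\max(f-c,0)$, $\lfloor f/c\rfloor$ and $\mathbb 1_{f\in U}$ are in $\#\mathsf{FA}$.*

A polynomial $P\in\mathbb Q[x_1,\dots,x_m]$ is *positive at $N$* if it has non-negative coefficients as a polynomial in $x_1-N,\dots,x_m-N$. In this case write $\delta P(x)=Q(x_1-N,\dots,x_m-N)$, where $\delta\ge1$ is an integer and $Q$ has coefficients in ℕ. By Lemma 2.2,

$$\widehat P(x):=\Big\lfloor \tfrac1\delta\, Q\big(\max(x_1-N,0),\dots,\max(x_m-N,0)\big)\Big\rfloor \tag{1}$$

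is a closure property. It equals $\lfloor P(x)\rfloor$ whenever all variables that occur in $P$ are at least $N$.

A non-zero term $c_\alpha x^\alpha$ of $P$ is *dominating* if $x^\alpha$ divides no other monomial of $P$. The next fact is known in several forms [DI24, Lop25]. A proof is in the appendix.

**Lemma 2.3.** *If all dominating terms of $P$ have positive coefficients, then $P$ is positive at every sufficiently large $N$. Conversely, if $P$ is positive at some $N$, then all its dominating terms have positive coefficients.*

## 3 Promise closure properties

### 3.1 Removing exponential terms

We first split the powers of a matrix into a polynomial part and an exponential part. The underlying dichotomy is classical, see [WS91] and [DI24, Lemmas 3.20 and 3.21]. We need a version in which both parts are non-negative and the second one doubles in every period.

**Lemma 3.1.** *Let $A\in\mathbb N^{d\times d}$. There are $p\ge1$ and matrices $L(n),H(n)\in\mathbb N^{d\times d}$ with $A^n=L(n)+H(n)$ for all $n\in\mathbb N$, such that:*

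1. *The matrices $A^p,A^{2p},A^{3p},\dots$ all have the same support.*
2. *On each residue class modulo $p$, the entries of $L(n)$ for $n\ge pd$ are polynomials in $n$ of degree less than $d$.*
3. *$H(n+p)\ge2H(n)$ for all $n\in\mathbb N$.*

*Proof.* View $A$ as a directed multigraph. Call a vertex $q$ *heavy* if $(A^k)_{qq}\ge2$ for some $k\ge1$. This inequality then also holds for all positive multiples of $k$. The supports of the powers of $A$ form a finite semigroup, so some power has idempotent support. Hence we can choose $p$ such that (1) holds and $(A^p)_{qq}\ge2$ for every heavy $q$. Let $H(n)$ count the walks of length $n$ that visit a heavy vertex, and let $L(n)$ count the other walks.

For (3), take a walk counted by $H(n)$. At its first visit to a heavy vertex, insert a closed walk of length $p$. There are at least two choices. The time of the first heavy visit does not change, so both the original walk and the choice can be recovered from the result.

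For (2), obtain $\bar A$ from $A$ by setting the rows and columns of heavy vertices to zero. Then $L(n)=\bar A^n$ for $n\ge1$. The diagonal entries of $G:=\bar A^p$ are $0$ or $1$.

Suppose that the graph of $G$ has a cycle through distinct vertices $q,q'$. These vertices are not heavy. Since $G\le A^p$, property (1) shows that $(A^p)_{qq}$, $(A^p)_{qq'}$ and $(A^p)_{q'q}$ are all positive. Thus $(A^{2p})_{qq}\ge2$, a contradiction.

So $G$ is triangular after reordering the vertices, and $G^d(G-I)^d=0$. For $n_0\ge pd$ and $k\in\mathbb N$, expanding $G^k=(I+(G-I))^k$ gives

$$L(n_0+pk)=\sum_{h<d}\binom kh\,\bar A^{n_0}(G-I)^h. \qquad ∎$$

The next lemma is the key step. Its constants do not depend on the vectors $\ell$ and $r$, which will later carry the other arguments of $\varphi$.

**Lemma 3.2.** *Let $A,B\in\mathbb N^{d\times d}$, and let $L,H$ be as in Lemma 3.1 for $A$. There are integers $K,b_0\ge1$ and $N\ge Kb_0$ with the following property. Let $x\ge N$ be an integer, and let $\ell$ and $r$ be a non-negative row and column vector. If*

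$$\ell A^{b}BA^{x-Kb}r$$

*has the same value for all integers $0\le b\le x/K$, then $\ell A^{b_0}BH(x-Kb_0)r=0$.*

*Proof.* Take $p$ from Lemma 3.1. Write the characteristic polynomial of $A^p$ as $T^e\chi(T)$ with $\chi(0)\ne0$. By the Cayley–Hamilton theorem, $\chi(A^p)A^{pd}=0$. Define

$$\kappa(T)=(T-1)\chi(T)^d=\sum_{k=0}^D\kappa_kT^k .$$

Then $\kappa_0$ is a non-zero integer and $\sum_k\kappa_k=0$. For $h<d$, the polynomial $\sum_k\kappa_kk^hT^k=(T\frac{\mathrm d}{\mathrm dT})^h\kappa$ is divisible by $\chi$. Therefore

$$\sum_{k=0}^D\kappa_k\,k^h\,A^{p(d+k)}=0\qquad(0\le h<d). \tag{2}$$

By Lemma 3.1(1) there is $R\ge1$ with $A^{p(d+k)}\le R\,A^{pd}$ for $1\le k\le D$. Choose $K\ge1$ such that

$$\eta:=2^{-K}R\sum_{k=1}^D|\kappa_k|<1 .$$

Put $b_k=p(d+k)$ for $0\le k\le D$, and put $N=Kb_D+pd$.

Now let $x,\ell,r$ satisfy the hypothesis. The numbers $c_k:=x-Kb_k=c_0-Kpk$ for $0\le k\le D$ are at least $pd$ and are congruent modulo $p$. Define

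$$P_k=\ell A^{b_k}BL(c_k)r,\qquad E_k=\ell A^{b_k}BH(c_k)r\ \ge0 .$$

The sum $P_k+E_k$ does not depend on $k$, so $\sum_k\kappa_k(P_k+E_k)=0$. By Lemma 3.1(2), the entries of $L(c_k)$ are polynomials in $k$ of degree less than $d$, so (2) gives $\sum_k\kappa_kP_k=0$. Hence $\sum_k\kappa_kE_k=0$.

By Lemma 3.1(3) we have $H(c_k)\le2^{-Kk}H(c_0)$. Together with $A^{b_k}\le RA^{b_0}$, this gives $E_k\le2^{-K}RE_0$ for $k\ge1$. Thus

$$E_0\le|\kappa_0|E_0\le\sum_{k=1}^D|\kappa_k|E_k\le\eta E_0 ,$$

and so $E_0=0$. ∎

### 3.2 The classification

For $w\in\{0,1\}^\star$, let $z_k(w)$ be the number of zeros in $w$ that are preceded by exactly $k-1$ ones. An automaton that guesses one such zero shows that $z_k\in\#\mathsf{FA}$. Our *test tuple* $t=(t_1,\dots,t_m)$ consists of the functions

$$t_i=z_{3i-2}\,z_{3i-1}+z_{3i}\ \in\ \#\mathsf{FA}.$$

Call $[a,b,c]:=0^a10^b10^c1$ a *block*. On the word $[a_1,b_1,c_1]\cdots[a_m,b_m,c_m]$, the function $t_i$ has the value $a_ib_i+c_i$.

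**Theorem 3.3** (Classification of promise closure properties of $\#\mathsf{FA}$). *For every $S\subseteq\mathbb N^m$ and every $\varphi:S\to\mathbb N$, the following are equivalent.*

- (a) *$\varphi$ is a promise closure property of $\#\mathsf{FA}$.*
- (b) *There is $g\in\#\mathsf{FA}$ with $g(w)=\varphi(t(w))$ whenever $t(w)\in S$.*
- (c) *$\varphi$ is the restriction of a finite sum of products $\psi_1(x_1)\cdots\psi_m(x_m)$ of ultimately PORC functions $\psi_i:\mathbb N\to\mathbb N$.*
- (d) *There are $N,p$ such that, for every $(N,p)$-cell $C$, the function $\varphi$ agrees on $S\cap C$ with a polynomial $P_C$ that is positive at $N$ and involves only unbounded coordinates of $C$.*
- (e) *$\varphi$ is the restriction of a functional closure property of $\#\mathsf{FA}$.*

*Proof.* The implications (e)⇒(a)⇒(b) hold by definition.

**(b)⇒(c).** Let $g$ be computed by $u$, $A_0=A$, $A_1=B$ and $v$. Take $K,b_0,N$ from Lemma 3.2. We encode $n\in\mathbb N$ by the block $[0,0,n]$ if $n<N$, and by $[K,b_0,n-Kb_0]$ if $n\ge N$. Let $X(n)$ be the matrix of this block. For $n<N$ put $Y(n)=X(n)$. For $n\ge N$ we have, and define,

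$$X(n)=A^KBA^{b_0}B\,A^{n-Kb_0}B,\qquad Y(n):=A^KBA^{b_0}B\,L(n-Kb_0)B .$$

Then $0\le Y(n)\le X(n)$. By Lemma 3.1(2), every entry of $Y$ is an ultimately PORC function $\mathbb N\to\mathbb N$. Multiplying out shows that

$$\psi(x):=u\,Y(x_1)\cdots Y(x_m)\,v$$

has the form required in (c). It remains to prove that $\psi=\varphi$ on $S$.

Fix $x\in S$, and abbreviate $X_i=X(x_i)$ and $Y_i=Y(x_i)$. Concatenating the blocks for $x_1,\dots,x_m$ gives a word $w$ with $t(w)=x$. Hence $\varphi(x)=uX_1\cdots X_mv$. We claim that

$$uX_1\cdots X_{i-1}(X_i-Y_i)X_{i+1}\cdots X_mv=0\qquad\text{for all }i\in[m]. \tag{3}$$

This is clear if $x_i<N$. Otherwise, replace the $i$-th block of $w$ by $[K,b,x_i-Kb]$ for any integer $0\le b\le x_i/K$. The value of $t$ is still $x$, so the value of $g$ is still $\varphi(x)$. Thus Lemma 3.2 applies with

$$\ell=uX_1\cdots X_{i-1}A^KB,\qquad r=BX_{i+1}\cdots X_mv ,$$

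and its conclusion is (3).

Finally, telescoping gives

$$\varphi(x)-\psi(x)=\sum_{i=1}^m uY_1\cdots Y_{i-1}(X_i-Y_i)X_{i+1}\cdots X_mv .$$

Since $0\le Y_j\le X_j$ for all $j$, each summand lies between $0$ and the left-hand side of (3). So $\varphi(x)=\psi(x)$.

**(c)⇒(d).** Let $p$ be a common period of the finitely many univariate factors. Each polynomial that describes one of them on a residue class is non-negative on an infinite progression. It is therefore zero or has a positive leading coefficient. By Lemma 2.3 we can choose $N$ such that, on every infinite $(N,p)$-class, every factor agrees with a polynomial that is positive at $N$. On a singleton class, every factor is a non-negative constant. Sums and products preserve positivity at $N$, which gives (d).

**(d)⇒(e).** By Lemma 2.2 and (1), the function $\sum_C\mathbb 1_{x\in C}\cdot\widehat{P_C}(x)$ is a closure property. On $S\cap C$ it equals $\lfloor P_C(x)\rfloor=\varphi(x)$. ∎

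**Example 3.4.** The function $(n,2^n)\mapsto3^n$ is not a promise closure property. Otherwise (d) would give a polynomial $P$ with $P(n,2^n)=3^n$ for infinitely many $n$. But for $P\neq0$, the value $P(n,2^n)$ is asymptotic to $c\,n^j2^{kn}$ for some $c\ne0$ and $j,k\in\mathbb N$. In the same way, $(n,4^n)\mapsto2^n$ is not a promise closure property.

Without a promise, one-letter alphabets already determine the univariate closure properties [DI24, Thm. 3.22]. With a promise they do not, so the second letter in (b) is needed. The proof is in the appendix.

**Proposition 3.5.** *There is a set $S\subseteq\mathbb N$ on which $x\mapsto2^x$ satisfies Definition 2.1 for all $f$ over a one-letter alphabet, but is not a promise closure property.*

## 4 Polynomials on graph varieties

A *graph variety* is a set $V=\{(s,\mu_1(s),\dots,\mu_k(s))\mid s\in\mathbb Q^j\}\subseteq\mathbb Q^m$, where $m=j+k$ and the $\mu_a$ are rational polynomials. It is *monotone* if every $\mu_a$ is non-decreasing in each variable on $\mathbb N^j$. We write $I(V)$ for the vanishing ideal. The associated promise is $V\cap\mathbb N^m$.

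Theorem 3.3(d) applies to every variety. For monotone graph varieties, [DI24, Thm. 4.9] states a simpler criterion: a polynomial $\varphi$ is a promise closure property iff the coset $\varphi+I(V)$ contains a closure property. This condition is sufficient, but it is not necessary.

**Proposition 4.1.** *Let $V=\{(s,s^3-1)\mid s\in\mathbb Q\}$ and $\varphi(x,y)=x-1$. Then $\varphi$ is a promise closure property on $V\cap\mathbb N^2$, but no polynomial in $\varphi+I(V)$ is a closure property.*

*Proof.* We have $x\ge1$ on $V\cap\mathbb N^2$, so there $\varphi$ agrees with the closure property $\max(x-1,0)$.

Suppose that $P\in\varphi+I(V)$ is a closure property. By Theorem 3.3(d) for $S=\mathbb N^2$, it agrees on a product of two infinite progressions with a polynomial that is positive at some $N$. So $P$ is that polynomial, and its dominating terms are positive by Lemma 2.3.

Give $x$ weight $1$ and $y$ weight $3$. The terms of $P$ of maximal weight are dominating, so they cannot cancel in $P(s,s^3-1)=s-1$. Hence the maximal weight is $1$, which forces $P=x-1$. But $P(0,0)=-1\notin\mathbb N$. ∎

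The proof in [DI24] finds a representative that is valid for large arguments. Its last step needs this representative to stay positive after small constants are substituted, and this can fail. The remedy is to allow a new representative after each substitution.

A *slice* $W$ of $V$ is obtained by choosing $F\subseteq[j]$ and fixing each $s_i$ with $i\notin F$ to a constant in ℕ. In particular, $V$ is a slice of itself.

**Theorem 4.2.** *Let $V$ be a monotone graph variety, and let $\varphi$ be a rational polynomial with $\varphi(V\cap\mathbb N^m)\subseteq\mathbb N$. Then $\varphi$ is a promise closure property on $V\cap\mathbb N^m$ if and only if the following holds for every slice $W$ that meets $\mathbb N^m$. The coset $\varphi+I(W)$ contains a polynomial that involves only coordinates that are non-constant on $W$, and whose dominating terms all have positive coefficients.*

*Proof.* Fix a slice $W$ with index set $F$, and let $J$ be the set of coordinates that are non-constant on $W$. A non-constant, non-decreasing polynomial on $\mathbb N^F$ is unbounded above. This gives the following fact.

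(∗) For every $N$ there is $M\in\mathbb N$ such that, at all points of $W$ with integers $s_i\ge M$ for all $i\in F$, all coordinates in $J$ are at least $N$.

Suppose first that $\varphi$ is a promise closure property. Take $N,p$ from Theorem 3.3(d) and $M$ from (∗). Let $(o,\mu(o))\in W\cap\mathbb N^m$, and let $\delta$ be a common denominator of the coefficients of all $\mu_a$. Consider the points $(s,\mu(s))$ with $s\in o+\delta p\,\mathbb N^F$ and $s_i\ge M$ for all $i\in F$. They satisfy $\mu_a(s)-\mu_a(o)\in p\mathbb N$ for all $a$. So they lie in $\mathbb N^m$, and by (∗) they all lie in one cell $C$.

In $P_C$, replace each variable outside $J$ by its constant value on $W$. If such a variable occurs in $P_C$, then its value is at least $N$. The resulting polynomial $P$ is therefore positive at $N$, and Lemma 2.3 shows that its dominating terms are positive. As a polynomial in $(s_i)_{i\in F}$, the difference $(P-\varphi)(s,\mu(s))$ vanishes on a product of infinite sets. Hence $P\in\varphi+I(W)$.

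For the converse, we show by induction on $|F|$ that $\varphi$ agrees with a closure property on $W\cap\mathbb N^m$. We may assume that this set is non-empty. Let $P$ be the given representative. By Lemma 2.3 it is positive at some $N$. Take $M$ from (∗). Then $\widehat P=\varphi$ at all points of $W\cap\mathbb N^m$ with $x_i\ge M$ for all $i\in F$.

For $i\in F$ and $0\le c<M$, induction gives a closure property $\psi_{i,c}$ that agrees with $\varphi$ on $W\cap\{x_i=c\}\cap\mathbb N^m$. The closure property

$$\widehat P\cdot\prod_{i\in F}\mathbb 1_{x_i\ge M}\ +\ \sum_{i\in F}\ \sum_{c<M}\psi_{i,c}\cdot\mathbb 1_{x_i=c}\prod_{i'\in F,\ i'<i}\mathbb 1_{x_{i'}\ge M}$$

then agrees with $\varphi$ on all of $W\cap\mathbb N^m$. ∎

## 5 More powerful models of computation

### 5.1 Tree automata

An ℕ-weighted tree automaton over a ranked alphabet has a finite set of states, a finite multiset of transitions $\sigma(q_1,\dots,q_k)\to q$, and an output weight in ℕ for each state. A run labels the nodes of a tree consistently by transitions, where different copies of a transition count as different. The value of a tree is the number of its runs, each counted with the output weight of its root state. Let $\#\mathsf{TA}$ be the class of functions computed in this way. It contains the constants, and disjoint unions and product automata give closure under sums and products.

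The remaining operations of Lemma 2.2 come from numbering the runs and tracking their numbers in a finite semiring. For words this method is used in [DI24, Lemma 3.7], and related constructions appear in [KLMP04, SdS10]. The appendix carries it out for trees.

**Lemma 5.1.** *Let $f\in\#\mathsf{TA}$, and let $U$ be a union of $(N,p)$-classes. Then $\mathbb 1_{f\in U}$ and $|U\cap\{0,\dots,f-1\}|$ are in $\#\mathsf{TA}$.*

**Theorem 5.2.** *For every $S\subseteq\mathbb N^m$, the classes $\#\mathsf{TA}$ and $\#\mathsf{FA}$ have the same promise closure properties $S\to\mathbb N$.*

*Proof.* Over the ranked alphabet with two unary symbols and one leaf symbol, tree automata are word automata over $\{0,1\}$. So every promise closure property of $\#\mathsf{TA}$ satisfies Theorem 3.3(b).

Conversely, Lemma 5.1 with $U=\{n\mid n\ge c\}$ gives $\max(f-c,0)$, and with $U=c-1+c\mathbb N$ it gives $\lfloor f/c\rfloor$. Thus Lemma 2.2 holds for $\#\mathsf{TA}$. The proof of (d)⇒(e) uses nothing else, so it also applies to $\#\mathsf{TA}$. ∎

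### 5.2 Integer weights

With negative weights, the positivity condition disappears from the classification, and so does the threshold $N$.

**Theorem 5.3.** *Let $S\subseteq\mathbb Z^m$. A function $\varphi:S\to\mathbb Z$ is a promise closure property of $\mathsf{GapFA}$ if and only if there is $p\ge1$ such that, for every coset $C$ of $p\mathbb Z^m$, the function $\varphi$ agrees on $S\cap C$ with a rational polynomial.*

The proof encodes each argument as $c-ab$ and replaces the inequalities of Lemma 3.2 by a separation of eigenvalues. It is given in the appendix.

## 6 Conclusion

A promise gives ℕ-weighted automata no new pointwise operations: every operation that is possible under a promise extends to one that is possible everywhere. This settles the question of [DI24] about general promise sets, and the method also covers tree automata and integer weights.

Definition 2.1 quantifies over all tuples $f$, including those that violate the promise on some words, and our test tuple uses this freedom. We leave open the variant in which only tuples with $f(\Sigma^\star)\subseteq S$ are admitted.

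## A Appendix: Missing proofs

### A.1 Missing proofs from Section 2

*Proof of Lemma 2.3.* Let $P=\sum_\alpha c_\alpha x^\alpha$. The coefficient of $x^\beta$ in $P(x_1+N,\dots,x_m+N)$ is

$$\sum_{\alpha\ge\beta}c_\alpha N^{|\alpha|-|\beta|}\prod_i\binom{\alpha_i}{\beta_i}.$$

Among the $\alpha\ge\beta$ with $c_\alpha\ne0$, those with maximal $|\alpha|$ belong to dominating terms. If these terms are positive, then the sum is non-negative for large $N$. Only finitely many $\beta$ matter, which proves the first claim.

If $c_\beta x^\beta$ is dominating, then the sum equals $c_\beta$. This proves the second claim. ∎

### A.2 Missing proofs from Section 3

*Proof of Proposition 3.5.* Identify a one-letter word with its length. Every $f\in\#\mathsf{FA}$ over one letter has the form $f(n)=uL(n)v+uH(n)v$, with $L,H,p$ as in Lemma 3.1. On each residue class modulo $p$, the second summand is either identically zero or grows exponentially. So every class is of one of two kinds:

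- *slow*: $f(n_0+pj)=\alpha+\beta j$ for some $n_0$ in the class, some $\alpha,\beta\in\mathbb N$, and all $j\in\mathbb N$;
- *fast*: $f(n)\ge\varepsilon n^2$ for some $\varepsilon>0$ and all large $n$ in the class.

The set $F_f$ of values of $f$ on fast classes has density zero. Enumerate the countably many functions $f$ as $f_1,f_2,\dots$. Choose $s_1<s_2<\cdots$ with $s_k\notin F_{f_1}\cup\dots\cup F_{f_k}$, and let $S=\{s_1,s_2,\dots\}$.

Fix $f$. The set $S\cap F_f$ is finite and $f$ tends to infinity on fast classes. Hence only finitely many $n$ in fast classes have $f(n)\in S$. For a slow class, consider the function that maps $n_0+pj$ to $2^\alpha(2^\beta)^j$ and is zero elsewhere. It is computed by a path that leads into a cycle of length $p$ and weight $2^\beta$. Adding these functions and a function of finite support gives $g\in\#\mathsf{FA}$ with $g(n)=2^{f(n)}$ whenever $f(n)\in S$.

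On the other hand, $S$ is infinite, so $2^x$ is not polynomially bounded on $S$. It therefore violates Theorem 3.3(d). ∎

### A.3 Missing proofs from Section 5

*Proof of Lemma 5.1.* Let $n_q(T)$ be the number of runs on the tree $T$ with root state $q$. Add a new state $q_*$. For each transition with target $q$, add as many copies with target $q_*$ as the output weight of $q$. Then $f=n_{q_*}$.

The $(N,p)$-classes form a finite quotient semiring of ℕ. Let $\tau$ be the quotient map. Write $q_j(\theta)$ for the $j$-th source state of a transition $\theta$. For $T=\sigma(T_1,\dots,T_k)$ we have

$$n_q(T)=\sum_\theta\prod_{j=1}^kn_{q_j(\theta)}(T_j),$$

where $\theta$ ranges over the transitions with symbol $\sigma$ and target $q$. So a deterministic bottom-up automaton computes the vector $(\tau(n_q(T)))_q$. This gives $\mathbb 1_{f\in U}\in\#\mathsf{TA}$.

Now order the transitions. For a run $\rho$ on $T$ with root transition $\theta$ and subruns $\rho_1,\dots,\rho_k$, define

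$$\operatorname{rk}(\rho)=\sum_{\theta'<\theta}\ \prod_{j=1}^kn_{q_j(\theta')}(T_j)\ +\ \sum_{j=1}^k\operatorname{rk}(\rho_j)\prod_{j'>j}n_{q_{j'}(\theta)}(T_{j'}),$$

where $\theta'$ has the same symbol and target as $\theta$. The second sum is a mixed-radix numeral. By induction, $\operatorname{rk}$ is a bijection from the runs on $T$ with root state $q$ to $\{0,\dots,n_q(T)-1\}$.

The formula uses only sums and products. Hence we can enlarge each state by the vector $(\tau(n_q(T)))_q$ and the value $\tau(\operatorname{rk}(\rho))$ of the current subtree and subrun. Every run lifts uniquely to the enlarged automaton. Give output weight $1$ to the states with first component $q_*$ and last component in $\tau(U)$, and weight $0$ to all other states. The resulting automaton computes $|U\cap\{0,\dots,f-1\}|$. ∎

*Proof of Theorem 5.3.* Suppose first that $\varphi$ agrees with a polynomial $P_C$ on $S\cap C$ for every coset $C$. Let $\delta$ be a common denominator of all coefficients, and let $f$ be a tuple of functions in $\mathsf{GapFA}$. Reducing the matrices modulo $\delta p$ shows that a deterministic finite automaton computes $f(w)\bmod\delta p$.

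The class $\mathsf{GapFA}$ is a ring under pointwise operations and contains the indicator functions of regular languages. So it contains $h=\sum_C\mathbb 1_{f\in C}\cdot\delta P_C(f)$. It also contains $h\bmod\delta$, which depends only on $f\bmod\delta p$. The function $(h-(h\bmod\delta))/\delta$ is integer-valued, is computed by a ℚ-weighted automaton, and equals $\varphi(f(w))$ whenever $f(w)\in S$. Every integer-valued function computed by a ℚ-weighted automaton is computed by a ℤ-weighted one [BR11, Ch. 7, Thm. 1.1]. So $\varphi$ is a promise closure property.

For the converse, apply $\varphi$ to the functions $z_{3i}-z_{3i-2}z_{3i-1}$ for $i\in[m]$. Let the resulting function $g$ be computed by $u$, $A_0=A$, $A_1=B$ and $v$, with $d$ states.

Choose $p\ge1$ divisible by the order of every root of unity among the eigenvalues of $A$. Let $\Lambda$ be the set of non-zero complex eigenvalues of $G=A^p$. It contains no root of unity other than possibly $1$. So for $\nu\in\Lambda\setminus\{1\}$ the powers of $\nu$ are pairwise distinct, and we can choose $K\ge1$ such that

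$$\lambda,\nu\in\Lambda\ \text{ and }\ \lambda\nu^K=1\quad\Longrightarrow\quad\lambda=\nu=1. \tag{4}$$

Let $\Pi_\lambda$ be the spectral projection onto the generalized $\lambda$-eigenspace of $G$, with $\Pi_1=0$ if $1\notin\Lambda$. For $\lambda\in\Lambda\cup\{1\}$ define the matrix polynomial

$$U_\lambda(k)=\sum_{h<d}\binom kh(\lambda^{-1}G-I)^h\,\Pi_\lambda .$$

Then $G^k=\sum_{\lambda\in\Lambda}\lambda^kU_\lambda(k)$ for $k\ge d$. The projection $\Pi_1$ is rational, so $U_1$ has rational coefficients. For an integer $n=e+pk$ with $0\le e<p$, put

$$Y(n)=A^KB\,\Pi_1\,BA^e\,U_1(k)\,B .$$

On each residue class modulo $p$, the entries of $Y(n)$ are rational polynomials in $n$.

For all large $b$, the block $[K,pb,n+Kpb]$ encodes $n$ and has the matrix

$$X(n,b)=\sum_{\lambda,\nu\in\Lambda}(\lambda\nu^K)^b\,\nu^k\,A^KB\,U_\lambda(b)\,BA^e\,U_\nu(k+Kb)\,B .$$

Suppose that $\ell X(n,b)r=\gamma$ for fixed vectors $\ell,r$ and all large $b$. The sequences $b\mapsto b^h\xi^b$ with $h\in\mathbb N$ and $\xi\in\mathbb C\setminus\{0\}$ are linearly independent on every tail of ℕ. By (4), it follows that

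$$\ell A^KB\,U_1(b)\,BA^e\,U_1(k+Kb)\,Br=\gamma$$

as polynomials in $b$. Setting $b=0$ gives $\ell Y(n)r=\gamma$.

Now let $x\in S$. For all large $b_1,\dots,b_m$ we have $uX(x_1,b_1)\cdots X(x_m,b_m)v=\varphi(x)$. By the previous paragraph, we may replace $X(x_i,b_i)$ by $Y(x_i)$ for $i=1,\dots,m$ in turn. Hence $\varphi(x)=uY(x_1)\cdots Y(x_m)v$, and the right-hand side is a rational polynomial on every coset of $p\mathbb Z^m$. ∎
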